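\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sub}{\mathcal{S}}
\newcommand{\nsub}{\mathcal{N}}
\newcommand{\opn}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\df}[1]{\textbf{#1}}

\newenvironment{prf}[1][Proof]{\noindent\textbf{#1.}
}{\ \rule{0.5em}{0.5em} \vskip .5em}

\begin{document}

\title{A Short Count of the Closed Subgroups\\ of a Profinite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short, elementary proofs of the theorems of Gartside and Smith on the
number of closed, and of closed normal, subgroups of a profinite group. A
density argument identifies the groups with few closed subgroups, and a
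computation of indices settles the groups of uncountable weight.
\end{abstract}

\section{Introduction}

In this paper we give a new proof of the theorem of Gartside and Smith
\cite{GS} on the size of $\sub(G)$, the set of closed subgroups of a profinite
group $G$. For infinite $G$ the theorem leaves two possibilities. If $G$ has an
open central subgroup isomorphic to $\Z_{p_1}\times\cdots\times\Z_{p_n}$, with
the primes $p_i$ distinct, then $|\sub(G)|=\aleph_0$. In every other case
$|\sub(G)|=2^{w(G)}$, where $w(G)$ denotes the weight. We also prove their
companion result that $\nsub(G)$, the set of closed normal subgroups, has size
$2^{w(G)}$ unless it is countable.

The proof in \cite{GS} of the countable case first classifies the abelian
examples. It then analyses the normaliser of a maximal abelian subgroup, using
the structure of $\mathrm{Aut}(\Z_p)$, and for the converse counts complements
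by means of derivations. All of this can be omitted. If $G$ has few closed
subgroups, then the elements which generate an open subgroup are dense. One such
element provides a torsion-free abelian open normal subgroup, and every such
element centralises it. The remaining implications are read off from a power
map. This is done in Section~\ref{ssmall}.

For uncountable weight, the count of $\nsub(G)$ in \cite{GS} rests on the
$\kappa$-metrizability of this space and on a theorem of Shapirovski\u{\i} about
maps onto cubes. The authors remark that they have no algebraic proof.
Section~\ref{slarge}, which is independent of Section~\ref{ssmall}, gives one,
using only chief factors and compactness. We do not revisit the results of
\cite{GS} on the homeomorphism types of $\sub(G)$ and $\nsub(G)$.

\section{Background}

Isomorphisms of profinite groups are understood to be topological. Everything in
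this section is standard; see \cite{RZ} for profinite groups in general.

\paragraph{Open Normal Subgroups}
Let $\opn$ be the set of open normal subgroups of an infinite profinite group
$G$. Then $|\opn|=w(G)$. A closed set is determined by the basic open sets which
miss it, so
\begin{equation}\label{ebounds}
\aleph_0\leqslant w(G)\leqslant|\nsub(G)|\leqslant|\sub(G)|\leqslant 2^{w(G)}.
\end{equation}

\begin{lemma}\label{lcompact}
Let $X\subseteq\opn$. If $N\in\opn$ contains $\bigcap X$, then $N$ contains the
intersection of a finite subset of $X$. Hence at most $|X|+\aleph_0$ members of
$\opn$ contain $\bigcap X$.
\end{lemma}

\begin{prf}
The complements of the members of $X$ form an open cover of the compact set
$G\setminus N$. This gives the first claim. The second follows because each
finite intersection has finite index, and so lies in only finitely many
subgroups.
\end{prf}

\paragraph{Spaces of Subgroups}
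Sending $H$ to $(HN/N)_{N\in\opn}$ identifies $\sub(G)$ with
$\varprojlim\sub(G/N)$, and $\nsub(G)$ with $\varprojlim\nsub(G/N)$. As in
\cite{GS}, this makes both sets into profinite spaces, which are metrizable if
$w(G)=\aleph_0$.

We need two classical facts from topology. First, a non-empty profinite space
with fewer than $2^{\aleph_0}$ points has an isolated point. (Otherwise every
non-empty clopen set splits into two such sets, and each branch of the resulting
binary tree has non-empty intersection.) Second, by the Cantor--Bendixson
theorem, an uncountable compact metrizable space has exactly $2^{\aleph_0}$
points.

\paragraph{Procyclic Groups}
A procyclic group is the Cartesian product of its Sylow subgroups, each of which
is finite cyclic or a copy of $\Z_p$. Throughout, $\pi$ stands for a
\emph{finite non-empty} set of primes, and $\Z_\pi=\prod_{p\in\pi}\Z_p$. This
group is torsion-free. Its closed subgroups are the products
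$\prod_{p\in\pi}p^{e_p}\Z_p$ with $0\leqslant e_p\leqslant\infty$, where
$p^\infty\Z_p=0$. So there are $\aleph_0$ of them and all are procyclic. The
open ones, which include $m\Z_\pi$ for each $m\geqslant1$, are isomorphic to
$\Z_\pi$.

\begin{lemma}\label{lsplit}
Let $A$ be an abelian profinite group and $\tau\colon A\to\Z_\pi$ a continuous
epimorphism. Then $A\cong\ker\tau\times\Z_\pi$.
\end{lemma}

\begin{prf}
Choose $a\in A$ mapping to the generator $(1,\ldots,1)$. The homomorphism
$\widehat{\Z}\to A$, $z\mapsto a^z$, restricted to the direct factor $\Z_\pi$ of
$\widehat{\Z}$, is a continuous section of $\tau$.
\end{prf}

\paragraph{The Power Map}
The next lemma is Schur's computation of the transfer into the centre; see
10.1.3 of \cite{Rob}.

\begin{lemma}\label{lpower}
Let $N$ be a central subgroup of finite index $m$ in a group $G$. Then
$x\mapsto x^m$ is a homomorphism from $G$ to $N$.
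\end{lemma}

\begin{prf}
Take coset representatives $t_1,\ldots,t_m$ and write
$t_ix=n_i(x)\,t_{i\cdot x}$ with $n_i(x)\in N$. Since
$n_i(xy)=n_i(x)\,n_{i\cdot x}(y)$, the map $x\mapsto\prod_in_i(x)$ is a
homomorphism. A cycle of $x$ of length $\ell$ through $i$ contributes
$t_ix^\ell t_i^{-1}$ to the product. This element is central, so it equals
$x^\ell$. The cycle lengths add up to $m$.
\end{prf}

\section{When $\sub(G)$ is Small}\label{ssmall}

In this section we identify the infinite profinite groups with fewer than
$2^{\aleph_0}$ closed subgroups. As noted in \cite{GS}, the abelian case follows
by duality from work of Boyer \cite{Boyer}, or of Berhanu, Comfort and Reid
\cite{BCR}.

The closest later result known to us is Proposition~2.12 of Acciarri and
Shumyatsky \cite{AS}: a profinite group is a union of countably many procyclic
subgroups exactly when it is finite-by-procyclic. Their proof combines the Baire
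category theorem with a separate theorem of Shumyatsky, which makes $G'$ finite,
and with the structure of finitely generated abelian profinite groups. We need
none of these three results. We do follow them in looking for open procyclic
subgroups, and in lifting generators through a finite kernel. The use of isolated
points in place of Baire category, which avoids the Continuum Hypothesis, is as
in Proposition~2.1 of Detomi, Klopsch and Shumyatsky \cite{DKS}.

\paragraph{Finding a Central Subgroup}

\begin{lemma}\label{ldense}
Let $G$ be a profinite group with fewer than $2^{\aleph_0}$ procyclic subgroups.
Then $D=\{x\in G\mid\gen{x}\text{ is open}\}$ is dense in $G$.
\end{lemma}

\begin{prf}
The map $c\colon G\to\sub(G)$ given by $c(x)=\gen{x}$ is continuous, because the
image of $c(x)$ in a finite quotient $G/N$ depends only on $xN$. Let $U$ be a
non-empty clopen subset of $G$. Then $c(U)$ is a non-empty profinite space with
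fewer than $2^{\aleph_0}$ points, so it has an isolated point $C$. The set
$V=\{x\in U\mid c(x)=C\}$ is non-empty and open, and lies in $C$. So the
subgroup $C$ is open, and $V\subseteq D\cap U$.
\end{prf}

\begin{propn}\label{pcentral}
Let $G$ be an infinite profinite group with fewer than $2^{\aleph_0}$ procyclic
subgroups. Then $G$ has an open central subgroup isomorphic to some $\Z_\pi$.
\end{propn}

\begin{prf}
By Lemma~\ref{ldense}, $G$ has an open procyclic subgroup $C$. Only finitely
many Sylow subgroups of $C$ are non-trivial, since different sets of non-trivial
Sylow subgroups have different procyclic groups as their products. As $C$ is
infinite, it is therefore the product of a finite group and a copy of some
$\Z_\pi$. Let $N$ be the core in $G$ of this copy. Then $N$ is open and normal,
and $N\cong\Z_\pi$.

Let $x\in D$ and $a\in N$. As $\gen{x}$ has finite index, it contains $a^k$ for
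some $k\geqslant1$. Hence $(a^x)^k=(a^k)^x=a^k$. Both $a^x$ and $a$ lie in the
torsion-free abelian group $N$, so $a^x=a$. Thus the closed subgroup $C_G(N)$
contains the dense set $D$, and $N$ is central.
\end{prf}

\paragraph{The Characterisation}
The equivalence of (i)--(iv) below is Theorem~3.7 of \cite{GS}.

\begin{thm}\label{tsmall}
For an infinite profinite group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $|\sub(G)|=\aleph_0$.
\item[(ii)] $|\sub(G)|<2^{\aleph_0}$.
\item[(iii)] $Z(G)$ is open, and $Z(G)\cong F\times\Z_\pi$ for some $\pi$ and
some finite abelian group $F$.
\item[(iv)] $G'$ is finite, and $G/G'\cong F\times\Z_\pi$ for some $\pi$ and
some finite abelian group $F$.
\item[(v)] $G$ has an open central subgroup isomorphic to some $\Z_\pi$.
\end{enumerate}
\end{thm}

\begin{prf}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(v) are trivial, and
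(ii)$\Rightarrow$(v) follows from Proposition~\ref{pcentral}.

Next we show that (v) implies both (iii) and (iv). Let $N\cong\Z_\pi$ be open
and central, of index $m$. Then $Z(G)$ is open. By Lemma~\ref{lpower},
$x\mapsto x^m$ is a continuous homomorphism $G\to N$. Its kernel meets the
torsion-free group $N$ trivially, and so is finite. The kernel contains $G'$, so
$G'$ is finite too. The induced maps $Z(G)\to N$ and $G/G'\to N$ have finite
kernels. Their images contain $N^m$, so are open in $N$ and isomorphic to
$\Z_\pi$. Now apply Lemma~\ref{lsplit} to each map.

For (iv)$\Rightarrow$(i), note that (iv) provides a continuous epimorphism
$\tau\colon G\to\Z_\pi$ with finite kernel $T$. Fix one of the $\aleph_0$ closed
subgroups of $\Z_\pi$, say $\gen{z}$. If $H\in\sub(G)$ has $\tau(H)=\gen{z}$,
then $H=(H\cap T)\gen{h}$ for some $h\in\tau^{-1}(z)$. There are finitely many
choices for $H\cap T$ and for $h$. So $\sub(G)$ is countable, and it is infinite
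by (\ref{ebounds}).
\end{prf}

\section{Groups of Uncountable Weight}\label{slarge}

In this section we construct $2^\kappa$ closed normal subgroups in a profinite
group $G$ of uncountable weight $\kappa$. We find $\kappa$ open normal subgroups
which are independent, in the sense that different subfamilies have different
intersections. Obtaining a power set from an independent set is a standard
device in lattice theory (see \cite{Chakir}, for example), and our proof of
independence is modelled on the familiar argument that a sum of simple modules
can be thinned to a direct sum. The new step is Lemma~\ref{lparents}, which
makes that argument applicable whatever the cofinality of $\kappa$.

\paragraph{Many Chief Factors}

\begin{defn}
For $M,N\in\opn$, call $N$ a \df{child} of $M$ if $N<M$ and no normal subgroup
of $G$ lies strictly between them. For $P\subseteq\opn$, write $P^-$ for the set
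of all children of members of $P$.
\end{defn}

\begin{lemma}\label{lparents}
Let $G$ be a profinite group of uncountable weight $\kappa$. Then there is a set
$P\subseteq\opn$ with $|P|<\kappa$ and $|P^-|=\kappa$.
\end{lemma}

\begin{prf}
Put $L_0=\{G\}$ and $L_{n+1}=L_n^-$. Every finite group has a chief series, so
$\opn=\bigcup_nL_n$. If some $L_n$ has size $\kappa$, take the least such $n$
and let $P=L_{n-1}$.

Otherwise the cardinals $\kappa_n=|L_n|+\aleph_0$ are less than $\kappa$ and
have supremum $\kappa$. For each $n$, some $M_n\in\opn$ has more than $\kappa_n$
children: if not, then by induction every $L_j$, and hence $\opn$, would have
size at most $\kappa_n$. The countable set $P=\{M_0,M_1,\ldots\}$ then has
$|P^-|=\kappa$.
\end{prf}

\paragraph{Counting Normal Subgroups}
The next result is Theorem~6.9 of \cite{GS}.

\begin{thm}\label{tlarge}
Let $G$ be a profinite group of uncountable weight $\kappa$. Then
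$|\nsub(G)|=|\sub(G)|=2^\kappa$.
\end{thm}

\begin{prf}
Take $P$ as in Lemma~\ref{lparents}, and let $K=\bigcap P$. Recursively choose
$N_\alpha\in P^-$, for $\alpha<\kappa$, so that
\begin{equation}\label{echoice}
K\cap\bigcap_{\beta<\alpha}N_\beta\nleqslant N_\alpha.
\end{equation}
This is possible because, by Lemma~\ref{lcompact}, at most
$|P|+|\alpha|+\aleph_0<\kappa$ members of $\opn$ contain the left-hand side. Let
$N_\alpha$ be a child of $M_\alpha\in P$, and put
$m_\alpha=|M_\alpha:N_\alpha|>1$. For $A\subseteq\kappa$ define the closed
normal subgroup $K_A=K\cap\bigcap_{\alpha\in A}N_\alpha$. We claim that
\begin{equation}\label{eindex}
|K:K_F|=\prod_{\alpha\in F}m_\alpha\qquad\text{for every finite }
F\subseteq\kappa.
\end{equation}
This is clear if $F$ is empty. Otherwise let $\alpha=\max F$ and
$E=F\setminus\{\alpha\}$. Then $K_E\leqslant K\leqslant M_\alpha$, while
$K_E\nleqslant N_\alpha$ by (\ref{echoice}). As $K_EN_\alpha$ is normal in $G$
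and $N_\alpha$ is a child of $M_\alpha$, we get $K_EN_\alpha=M_\alpha$. So
$|K_E:K_F|=|K_EN_\alpha:N_\alpha|=m_\alpha$, and (\ref{eindex}) follows by
induction on $|F|$.

Now suppose that $K_A\leqslant N_\alpha$. By Lemma~\ref{lcompact},
$K_F\leqslant N_\alpha$ for some finite $F\subseteq A$. Then
$K_{F\cup\{\alpha\}}=K_F$, and (\ref{eindex}) forces $\alpha\in F$. Hence
$A=\{\alpha<\kappa\mid K_A\leqslant N_\alpha\}$, and the $2^\kappa$ subgroups
$K_A$ are distinct. The upper bound is in (\ref{ebounds}).
\end{prf}

\paragraph{The Full Count}

\begin{cor}\label{cmain}
Let $G$ be a profinite group.
\begin{enumerate}
\item[(i)] $\sub(G)$ is finite exactly when $G$ is finite.
\item[(ii)] $|\sub(G)|=\aleph_0$ exactly when $G$ has an open central subgroup
isomorphic to $\prod_{p\in\pi}\Z_p$ for a finite non-empty set of primes $\pi$.
\item[(iii)] In all other cases $|\sub(G)|=2^{w(G)}$.
\item[(iv)] If $\nsub(G)$ is uncountable then $|\nsub(G)|=2^{w(G)}$.
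\end{enumerate}
\end{cor}

\begin{prf}
Part (i) follows from (\ref{ebounds}), and (ii) from Theorem~\ref{tsmall}. For
(iii) and (iv) we may take $G$ infinite. If $w(G)>\aleph_0$, both follow from
Theorem~\ref{tlarge}. If $w(G)=\aleph_0$, then $\sub(G)$ and $\nsub(G)$ are
compact and metrizable, so each is countable or has size $2^{\aleph_0}$.
\end{prf}

\paragraph{\sl Remark}
Proposition~6.11 of \cite{GS} states that a profinite group $G$ of uncountable
weight has $2^{w(G)}$ procyclic subgroups, which would also give the count of
$\sub(G)$ in Theorem~\ref{tlarge}. If $\lambda$ is the number of these
subgroups, the argument there shows that
$\lambda\leqslant2^{w(G)}\leqslant\lambda\cdot2^{\aleph_0}$. This does not
determine $\lambda$ when $2^{w(G)}=2^{\aleph_0}$, a case which ZFC does not
exclude. Proposition~\ref{pcentral} completes the argument: a group with an open
subgroup $\Z_\pi$ has countable weight, so $\lambda\geqslant2^{\aleph_0}$.

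\end{document}
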